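\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\II}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Flow}{\mathrm{Flow}_M^A}
\newcommand{\Mot}{\mathrm{Mot}_M^A}
\newcommand{\MCG}{\mathrm{MCG}_M^A}
\newcommand{\F}{\mathsf{F}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\too}{\curvearrowright}
\newcommand{\rel}[1]{\stackrel{#1}{\sim}}

\title{Motion groupoids and mapping class groupoids\\ via double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
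Let $M$ be a manifold, $A$ a subset, and $G$ the group of homeomorphisms of $M$ fixing $A$ pointwise. Torzewska, Faria Martins and Martin constructed a \emph{motion groupoid} $\Mot$ and described its morphisms by level preserving isotopy of worldlines. They proved that the endpoint functor $\F$ to the \emph{mapping class groupoid} $\MCG$ is an isomorphism when $\pi_0(G)$ and $\pi_1(G)$ are trivial.

We deduce these results, for all $M$ and $A$, from one formula that factorises a relative path-homotopy. The formula identifies morphisms with double cosets in a group of paths. Normal subgroupoids, concatenation of isotopies and the long exact homotopy sequence are not needed.

The same description shows that the condition on $G$ is necessary as well as sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about when two ways of moving a subset through a manifold should count as the same. Torzewska, Faria Martins and Martin \cite{TMM} give several answers, prove that they yield one groupoid, and compare that groupoid with a groupoid of mapping classes. Our aim is a short proof of these results. We first set out the constructions, so that the theorem and the earlier work can be discussed precisely.

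\medskip

A \emph{manifold} is a Hausdorff topological manifold, possibly with boundary. We assume neither compactness nor second countability. Fix a manifold $M$ and any subset $A\subseteq M$, and put $\II=[0,1]$. Let $G$ be the group of homeomorphisms of $M$ fixing $A$ pointwise, with the compact-open topology. Composition in $G$ is written as juxtaposition. The set of \emph{flows} is
\[
\Flow=\{f\colon \II\to G \text{ continuous}\mid f_0=\id\}.
\]
The constant flow is denoted $\Id$. We write $f\rel{p}g$ if $f$ and $g$ are \emph{path-homotopic}, that is, homotopic in $G$ with endpoints fixed. Flows are concatenated and reversed by
\[
(g*f)_t=\begin{cases} f_{2t}, & t\le 1/2,\\ g_{2t-1}\,f_1, & t\ge 1/2,\end{cases}
\qquad\qquad \bar f_t=f_{1-t}\,f_1^{-1}.
\]
For arbitrary subsets $N,N'\subseteq M$, a \emph{motion} $f\colon N\too N'$ is a triple $(f,N,N')$ in which $f$ is a flow with $f_1(N)=N'$. Its \emph{worldline} is
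\[
\W(f,N)=\bigcup_{t\in\II}f_t(N)\times\{t\}\ \subseteq\ M\times\II .
\]
A flow $x$ is \emph{$N$-stationary} if $x_t(N)=N$ for all $t$. A \emph{level preserving isotopy} is a family $(J_s)_{s\in\II}$ of homeomorphisms of $M\times\II$ preserving the second coordinate, such that $J_0$ is the identity and $J_s(m,t)$ is continuous in $(m,t,s)$.

The following relations between motions $f,g\colon N\too N'$ appear in \cite{TMM}.
\begin{itemize}
\item $f\rel{rp}g$ if there is a \emph{relative path-homotopy} from $f$ to $g$. This is a continuous map $H\colon\II^2\to G$ such that, for all $t$ and $s$,
\[
H(t,0)=f_t,\qquad H(t,1)=g_t,\qquad H(0,s)=\id,\qquad H(1,s)(N)=N'.
\]
\item $f\rel{m}g$ (\emph{motion equivalence}) if $\bar g*f$ is path-homotopic to an $N$-stationary flow.
\item $f\rel{w}g$ if $f$ and $g$ are joined by a finite chain of motions $N\too N'$ in which consecutive terms are path-homotopic or have the same worldline.
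\item $f\rel{\ell}g$ if $J_1(\W(f,N))=\W(g,N)$ for a level preserving isotopy in which every $J_s$ fixes $(A\times\II)\cup(M\times\{0,1\})$ pointwise.
\item $f\rel{\ell'}g$ if the same holds with $J_s$ required only to fix $(A\times\II)\cup(M\times\{0\})$ pointwise and $N'\times\{1\}$ setwise.
\end{itemize}
Finally, put $G(N,N')=\{h\in G\mid h(N)=N'\}$. The \emph{isotopy class} $[h]_i$ of $h\in G(N,N')$ is its path-component in $G(N,N')$.

\begin{theorem}\label{th:main}
Let $M$ be a manifold and $A\subseteq M$ a subset.
\begin{itemize}
\item[(I)] The relation $\rel{rp}$ is an equivalence relation, and $*$ descends to its classes. The classes are the morphisms of a groupoid $\Mot$ whose objects are the subsets of $M$. The identities are the classes $[\Id]$, and $[f]^{-1}=[\bar f]$.
\item[(II)] The relations $\rel{rp}$, $\rel{m}$, $\rel{w}$, $\rel{\ell}$ and $\rel{\ell'}$ coincide.
\item[(III)] Isotopy classes form a groupoid $\MCG$ on the same objects, and $[f]\mapsto[f_1]_i$ defines a functor
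\[
\F\colon\Mot\to\MCG
\]
which is the identity on objects. It is full if and only if $\pi_0(G)$ is trivial, and faithful if and only if $\pi_1(G,\id)$ is trivial. Hence it is an isomorphism exactly when both are trivial.
\end{itemize}
\end{theorem}

\medskip\noindent\textbf{Main Introduction.}
Theorem~\ref{th:main} contains the general results announced in the abstract of \cite{TMM}. Parts (I) and (II) give Theorems 1.1, 3.32, 3.49, 4.6, 4.17, 4.18 and 4.22 of that paper. Part (III) gives Theorems 6.4, 6.10, 7.1 and 7.13, and Lemma 7.2.\footnote{The hypotheses of \cite[Thm.~7.13]{TMM} are printed without the symbol $A$. The abstract, Lemma~7.2 and the application in Proposition~7.15 there show that the $A$-fixing group $G$ is meant.} The implication that a faithful $\F$ forces $\pi_1(G,\id)$ to be trivial is not in \cite{TMM}. We do not treat the separate comparison with Artin braids in \cite[\S5]{TMM}.

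In \cite{TMM} the motion groupoid is built by two successive quotients, the second by a subgroupoid that must be proved normal. Two further arguments with piecewise homotopies identify $\rel{m}$ with $\rel{rp}$. The relation $\rel{\ell}$ is reached through $\rel{\ell'}$, by joining three isotopies. Faithfulness of $\F$ is obtained from the long exact sequence of a pair, first on automorphism groups and then in general.

Here these steps are replaced by one observation. Every relative path-homotopy starting at $f\colon N\too N'$ can be written uniquely as
\begin{equation}\label{eq:key}
H(t,s)=K(t,s)\,f_t\,x_{st},
\end{equation}
where $x$ is $N$-stationary and $K$ is a path-homotopy starting at $\Id$. The factor $x$ leaves worldlines unchanged, and the factor $K$ is a level preserving isotopy fixing both ends of $M\times\II$. Setting $s=1$ shows that the class of $f$ is the double coset
\[
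\{\text{null-homotopic loops}\}\cdot f\cdot\{N\text{-stationary flows}\}.
\]
Applying $\F$ amounts to allowing all loops on the left.

\medskip

Several ingredients come from earlier work. Motion groups are due to Dahm \cite{Dahm} and Goldsmith \cite{Gol}, and their description as relative fundamental groups is standard; see for example \cite[\S2]{Wil}. The closest antecedent of the double coset is \cite[Prop.~2.8]{Gol}, as recalled in \cite[\S2.3]{CN}. It says that two motions of a submanifold are equivalent exactly when one is homotopic to a motion with the worldline of the other. The pointwise product of flows, and its agreement with $*$ up to homotopy, are used throughout \cite{TMM}. Remarks 4.19 and 4.23 there use this product to pass directly from $\rel{m}$ to $\rel{\ell}$ and $\rel{w}$, and Remark~4.8 uses the rescaling $t\mapsto st$ for motions with equal worldlines.

Our contribution is to solve \eqref{eq:key} for $K$ and $x$, given an arbitrary $H$, and to base the whole proof on the resulting double cosets. Beyond elementary topology, the only result we use without proof is the exponential law stated in \S\ref{ss:co}.

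\subsection{Paper Overview}

Section~\ref{sec:prelim} introduces the group of flows. In Section~\ref{sec:mot} we prove \eqref{eq:key} and part (I) of Theorem~\ref{th:main}. Part (II) is proved in Section~\ref{sec:equiv}. Part (III) is proved in Section~\ref{sec:F}, which ends with the example of the cube. The Appendix gives a short proof that $G$ is a topological group.

\section{Preliminaries}\label{sec:prelim}

Here we make the flows into a group, and express path-homotopy and equality of worldlines in terms of its subgroups.

\subsection{The compact-open topology on $G$}\label{ss:co}

The topology of $G$ is generated by the sets $\{h\mid h(C)\subseteq U\}$ with $C\subseteq M$ compact and $U\subseteq M$ open. Since $M$ is locally compact and Hausdorff, we have the \emph{exponential law} \cite[Prop.~A.14]{Hat}: for any space $X$, a function $h\colon X\to G$ is continuous if and only if the map $X\times M\to M$, $(z,m)\mapsto h_z(m)$, is continuous.

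\begin{theorem}[Arens {\cite[Thm.~4]{Arens}}]\label{th:arens}
The group $G$ is a topological group.
\end{theorem}
\begin{proof}
This is given in \S\ref{ss:arens}.
\end{proof}

We may therefore multiply and invert paths and homotopies in $G$ pointwise. In particular $\Flow$ is a group, with $(gf)_t=g_tf_t$ and $(f^{-1})_t=f_t^{-1}$, and its product respects $\rel{p}$.

\subsection{Three subgroups of the group of flows}

\begin{defin}
A \emph{null-homotopy} is a continuous map $K\colon\II^2\to G$ with
\[
K(t,0)=K(0,s)=K(1,s)=\id\qquad\text{for all } t,s\in\II.
\]
We define the following subsets of $\Flow$, where $N\subseteq M$:
\[
\Omega=\{f\mid f_1=\id\},\qquad
\Omega_0=\{K(-,1)\mid K\text{ a null-homotopy}\},\qquad
S_N=\{x\mid x\text{ is $N$-stationary}\}.
\]
\end{defin}

Each defining condition is preserved by pointwise products and inverses, so these are subgroups. We have $\Omega_0\subseteq\Omega$, with equality exactly when $\pi_1(G,\id)$ is trivial.

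\begin{lemma}\label{le:basic}
Let $f,g$ be flows and $N\subseteq M$. Then:
\begin{itemize}
\item[(a)] $f\rel{p}g$ if and only if $g\in\Omega_0f$;
\item[(b)] $\W(f,N)=\W(g,N)$ if and only if $g\in fS_N$;
\item[(c)] $g*f\rel{p}gf$ and $\bar f\rel{p}f^{-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A map $H$ is a path-homotopy starting at $f$ exactly when $H(t,s)f_t^{-1}$ is a null-homotopy.

(b) Both sides say that $f_t^{-1}g_t(N)=N$ for all $t$.

(c) The flows $g*f$ and $gf$ are the images under $(u,v)\mapsto g_vf_u$ of two paths from $(0,0)$ to $(1,1)$ in $\II^2$: the edge path through $(1,0)$, and the diagonal. These are path-homotopic because $\II^2$ is convex. A path-homotopy from $f^{-1}$ to $\bar f$ is $(t,s)\mapsto f_{s(1-t)}\,f_{t+s(1-t)}^{-1}$.
\end{proof}

\section{Motion groupoid \texorpdfstring{$\Mot$}{Mot}}\label{sec:mot}

In this section we compute the $\rel{rp}$ classes, and then show that they form a groupoid.

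\subsection{Factorising a relative path-homotopy}

\begin{lemma}\label{le:key}
Let $f\colon N\too N'$ be a motion. The formula
\[
H(t,s)=K(t,s)\,f_t\,x_{st}
\]
gives a bijection from pairs $(K,x)$, with $K$ a null-homotopy and $x\in S_N$, to relative path-homotopies starting at $f$. Consequently
\begin{equation}\label{eq:coset}
f\rel{rp}g\iff g\in\Omega_0\,f\,S_N.
\end{equation}
\end{lemma}
\begin{proof}
Given $(K,x)$, we have $H(t,0)=f_t$, $H(0,s)=\id$ and $H(1,s)(N)=f_1x_s(N)=N'$, as required.

Conversely, let $H$ be given. Putting $t=1$ in the formula determines $x$, and this determines $K$:
\[
x_s=f_1^{-1}H(1,s),\qquad K(t,s)=H(t,s)\,x_{st}^{-1}f_t^{-1}.
\]
Both maps are continuous. We have $x_0=\id$ and $x_s(N)=f_1^{-1}(N')=N$, so $x\in S_N$. On the sides $s=0$, $t=0$ and $t=1$ of the square, $H(t,s)$ and $f_tx_{st}$ agree, their common values being $f_t$, $\id$ and $f_1x_s$ respectively. So $K$ is a null-homotopy.

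Putting $s=1$ in the formula gives \eqref{eq:coset}.
\end{proof}

\subsection{Composition of classes}

\begin{proof}[Proof of Theorem~\ref{th:main}(I)]
Double cosets partition a group, so $\rel{rp}$ is an equivalence relation by \eqref{eq:coset}. Let $H$ and $H'$ be relative path-homotopies of motions $N\too N'$ and $N'\too N''$ respectively. Then $H'(t,s)H(t,s)$ is a relative path-homotopy of motions $N\too N''$. Hence $[g][f]=[gf]$ is a well defined composition of classes. It inherits associativity, identities $[\Id]$ and inverses $[f^{-1}]$ from the group $\Flow$.

Every path-homotopy of motions is a relative path-homotopy. So Lemma~\ref{le:basic}(c) gives $[g*f]=[gf]$ and $[\bar f]=[f^{-1}]$, and the groupoid has the stated operations.
\end{proof}

\section{Alternative descriptions of motion equivalence}\label{sec:equiv}

We now recognise the double cosets \eqref{eq:coset} in each of the other four relations. For the last two we need to read isotopies of $M\times\II$ as maps into $G$.

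\begin{lemma}\label{le:level}
The level preserving isotopies fixing $A\times\II$ pointwise are exactly the families
\[
J_s(m,t)=\big(L(t,s)(m),\,t\big),
\]
where $L\colon\II^2\to G$ is continuous and $L(t,0)=\id$ for all $t$.
\end{lemma}
\begin{proof}
Given such an isotopy, $J_s$ restricts on the level $M\times\{t\}$ to an element $L(t,s)$ of $G$, and $L$ is continuous by the exponential law. Given $L$, the same law shows that the families defined by $L(t,s)$ and by $L(t,s)^{-1}$ are continuous in $(m,t,s)$. They are mutually inverse, so each $J_s$ is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(II)]
Let $f,g\colon N\too N'$ be motions. The letters (a), (b), (c) refer to Lemma~\ref{le:basic}.

\emph{The relation $\rel{m}$.} By (c), $\bar g*f\rel{p}g^{-1}f$. So $f\rel{m}g$ if and only if $f\rel{p}gx$ for some $x\in S_N$. By (a), this says that $f\in\Omega_0gS_N$.

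\emph{The relation $\rel{w}$.} By (a) and (b), the permitted steps are left multiplication by an element of $\Omega_0$ and right multiplication by an element of $S_N$. So the class of $f$ is $\Omega_0fS_N$.

\emph{The relation $\rel{\ell}$.} In Lemma~\ref{le:level}, the isotopy fixes $M\times\{0,1\}$ pointwise exactly when $L$ is a null-homotopy. Moreover $J_1(\W(f,N))=\W(kf,N)$, where $k=L(-,1)$. So $f\rel{\ell}g$ if and only if $\W(kf,N)=\W(g,N)$ for some $k\in\Omega_0$. By (b), this says that $g\in\Omega_0fS_N$.

\emph{The relation $\rel{\ell'}$.} By definition $\rel{\ell}$ implies $\rel{\ell'}$. Suppose $f\rel{\ell'}g$, and let $L$ describe the isotopy. Then $L(0,s)=\id$ and $L(1,s)(N')=N'$, so $L(t,s)f_t$ is a relative path-homotopy from $f$ to $kf$, where $k=L(-,1)$. As before, $g\in kfS_N$ by (b). Hence $f\rel{rp}kf\rel{rp}g$.
\end{proof}

\section{Functor \texorpdfstring{$\F$}{F} to the mapping class groupoid \texorpdfstring{$\MCG$}{MCG}}\label{sec:F}

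The product $G(N',N'')\times G(N,N')\to G(N,N'')$ is continuous, so it descends to path-components. Associativity, identities and inverses are inherited from $G$. This gives the groupoid $\MCG$.

\subsection{When \texorpdfstring{$\F$}{F} is an isomorphism}

Isotopy of endpoints is also a double coset relation.

\begin{lemma}\label{le:end}
For motions $f,g\colon N\too N'$ we have
\begin{equation}\label{eq:coset2}
[f_1]_i=[g_1]_i\iff g\in\Omega\,f\,S_N.
\end{equation}
\end{lemma}
\begin{proof}
The paths in $G(N,N')$ starting at $f_1$ are exactly the paths $s\mapsto f_1x_s$ with $x\in S_N$. So $[f_1]_i=[g_1]_i$ if and only if $g_1=(fx)_1$ for some $x\in S_N$. The last equality says that $g\in\Omega fx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(III)]
Compare \eqref{eq:coset} with \eqref{eq:coset2}. Since $\Omega_0\subseteq\Omega$, the map $\F$ is well defined, and it is a functor because $(gf)_1=g_1f_1$. If $\pi_1(G,\id)$ is trivial, then $\Omega_0=\Omega$, so $\F$ is faithful. If $\pi_0(G)$ is trivial, then every element of $G$ is the endpoint of a flow, so $\F$ is full. As $\F$ is the identity on objects, it is an isomorphism when both conditions hold.

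It remains to prove the two converses. Suppose $\F$ is full. Taking $N=N'=\emptyset$, we see that every element of $G$ is joined by a path to the endpoint of a flow, and hence to $\id$.

Suppose $\F$ is faithful. By Zorn's lemma there is a maximal family of pairwise disjoint open subsets of $M$, each homeomorphic to some $\R^n$. Its union is dense, because every non-empty open subset of $M$ contains such a set. Choose a chart onto $\R^n$ for each member, and let $N$ be the set of points with rational coordinates in these charts. Then $N$ is dense. A path in $N$ stays in one member of the family, by connectedness, and so is constant, since $\Q^n$ is totally disconnected. An $N$-stationary flow therefore fixes $N$ pointwise (cf.\ \cite[Ex.~3.27]{TMM}), and by density it fixes all of $M$. Thus $S_N=\{\Id\}$. For this $N$ and $f=\Id$, faithfulness says that the double cosets in \eqref{eq:coset} and \eqref{eq:coset2} are equal. That is, $\Omega_0=\Omega$.
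\end{proof}

\begin{remark}
The proofs of (I), and of (III) apart from the two converses, use only that $G$ is a topological group acting on a set of objects. They apply unchanged to diffeomorphism groups, or to objects with extra structure such as an orientation.
\end{remark}

\subsection{Example: the cube, with its boundary fixed}

\begin{corollary}[{\cite[Prop.~7.15]{TMM}}]
For $(M,A)=([0,1]^n,\partial[0,1]^n)$, the functor $\F$ is an isomorphism.
\end{corollary}
\begin{proof}
We use Alexander's trick \cite{Alex}. Identify $M$ with the unit ball of the maximum norm on $\R^n$, and extend each $h\in G$ to $\R^n$ by the identity. Put $h^0=\id$, and $h^s(m)=s\,h(m/s)$ for $0<s\le1$. Then $h^s\in G$ and $h^1=h$. The map $(s,h,m)\mapsto h^s(m)$ is continuous for $s>0$, and also at $s=0$ because $|h^s(m)-m|\le2s$. By the exponential law, $(s,h)\mapsto h^s$ is continuous. So $G$ is contractible, and Theorem~\ref{th:main}(III) applies.
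\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Theorem~\ref{th:arens}}\label{ss:arens}

The use of connectedness below is due to Arens \cite{Arens}; see also the appendix of \cite{TMM}. The exponential law shortens the argument by letting us work near one point at a time.

\begin{proof}
The exponential law, applied to the identity map of $G$, shows that evaluation $G\times M\to M$ is continuous. Hence $(g,h,m)\mapsto g(h(m))$ is continuous, and by the same law so is the product of $G$.

For inversion it suffices, again by the exponential law, to show that $(g,m)\mapsto g^{-1}(m)$ is continuous at each point $(h,h(p))$ of $G\times M$. Let $B$ be any compact neighbourhood of $p$; such sets form a neighbourhood basis. Let $\Sigma$ be the frontier of $B$ in $M$. It is compact and does not contain $p$, so we may choose a compact connected neighbourhood $C$ of $h(p)$ disjoint from $h(\Sigma)$. Writing $C^\circ$ for the topological interior of $C$ in $M$, the set
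\[
U=\{g\in G\mid g(\Sigma)\subseteq M\setminus C,\ \ g(p)\in C^\circ\}
\]
is an open neighbourhood of $h$. For $g\in U$, the set $g^{-1}(C)$ is connected, contains $p$ and misses the frontier of $B$, so it lies in $B$. Thus the neighbourhood $U\times C$ of $(h,h(p))$ is mapped into $B$.
\end{proof}

\end{document}
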